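\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{Meeting Deadlines Online on a Varying Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive online scheduling with hard deadlines when the number of identical machines changes over time. The machine profile $m(t)\le M$ is known in advance, and jobs are revealed at their release dates. We ask by what factor an online algorithm must increase the number or the speed of the machines to schedule every feasible instance.

We show that the answer is $\Theta(\log\log M/\log\log\log M)$ for both kinds of resources. In particular, no constant speed suffices, whereas speed $2$ suffices for a constant profile. Our algorithm is deterministic and uses unit-speed machines. Its guarantee does not depend on the jobs or on the time horizon. The best such guarantee that follows directly from earlier work is $\OO(M\log\log M)$. The lower bound also holds for randomized algorithms. Finally, we show that both factors become exponentially larger, at least, if the profile is revealed online.
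\end{abstract}

\section{Introduction}

The capacity of a system often follows a timetable. Processors are reserved or taken down for maintenance, and a charging station may draw more power at night than during the day. We consider jobs with hard deadlines that arrive online in such a system, which has $m(t)\le M$ identical machines at time $t$. Jobs may be preempted and migrated. Even on two permanent machines, no online algorithm schedules all feasible instances~\cite{DM89}, so extra resources are needed. A \emph{$c$-machine algorithm} schedules every feasible instance using $c\cdot m(t)$ unit-speed machines at time $t$. A \emph{$c$-speed algorithm} does so using $m(t)$ machines of speed $c$. We determine the order of the smallest possible $c$ in both cases.

\paragraph{Previous results.}
For constant profiles, Phillips et al.~\cite{PSTW02} showed that Earliest Deadline First is a $2$-speed algorithm, and that $c$-machine algorithms require $c\ge5/4$. Chen, Megow and Schewior~\cite{CMS18} gave an $\OO(\log M)$-machine algorithm. Azar and Cohen~\cite{AC18} improved the factor to $\OO(\log M/\log\log M)$, and Im et al.~\cite{IMPS17} to $\OO(\log\log M)$.

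Variable profiles are a classical model in scheduling; see the survey~\cite{SS98}. They also describe flexible electric loads, for which no online policy is optimal when the future supply is unknown~\cite{Sub12}. Chen, Kurniawan, Nakahira, Chen and Low~\cite{CKNCL21} took up the question of how much augmentation is needed under a time-varying limit, in the setting of electric vehicle charging. Their algorithm does not look at the future profile. Its guarantee for extra power is linear in the ratio of the largest to the smallest power limit, and it also depends on the demands and on the gaps between arrivals. They state that no finite power augmentation suffices in general, but the argument they give concerns Least Laxity First only.

For a known profile, one can skip the times without machines and run the algorithm of~\cite{IMPS17} for $M$ machines. This gives the factor $\OO(M\log\log M)$. We know of no better machine guarantee in terms of $M$, and of no superconstant lower bound for either resource.

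\paragraph{Our contribution.}
We close this gap; see Table~\ref{tab}.

\begin{theorem}\label{thm:main}
For known profiles with at most $M$ machines, the smallest $c$ for which there is a $c$-machine algorithm is $\Theta(\log\log M/\log\log\log M)$. The same holds for $c$-speed algorithms.
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\toprule
profile & extra machines & extra speed\\
\midrule
constant & $\OO(\log\log M)$~\cite{IMPS17} & $\Theta(1)$~\cite{PSTW02}\\
variable, known & $\Theta\big(\frac{\log\log M}{\log\log\log M}\big)$ & $\Theta\big(\frac{\log\log M}{\log\log\log M}\big)$\\
variable, revealed online & $\ge M$ & $\Omega\big(\frac{\log M}{\log\log M}\big)$\\
\bottomrule
\end{tabular}
\caption{Augmentation needed to meet all deadlines. Entries without a reference are proved here.}
\label{tab}
\end{table}

The theorem covers vehicle charging under a known power limit whenever peak rates and power limits are multiples of a common unit. A vehicle with peak rate $h$ and demand $e$ corresponds to $h$ jobs of size $e/h$, and $M$ is the largest power limit.

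The main difficulty is that a job has a single laxity to spend on times of very different capacity. We group time into $K=\OO(\log M)$ capacity levels. On some levels, the work of a job can be fixed from the job and the profile alone. On the others it must depend on the competing jobs. There we reduce to a problem in which each job may lose a $K^{-\OO(1)}$ fraction of its window, and we solve that problem with augmentation $\OO(\log K/\log\log K)$.

\paragraph{Outline.}
Section~\ref{sec:pre} contains the model and some offline tools. Sections~\ref{sec:spare} and~\ref{sec:tol} treat two special cases on constant capacity, which we combine into the general algorithm in Section~\ref{sec:gen}. The lower bounds follow in Section~\ref{sec:lb}.

\section{Problem Definition and Preliminaries}\label{sec:pre}

\paragraph{Problem definition.}
A finite time horizon is divided into unit \emph{slots}. The profile $m$ is constant on each slot and takes values in $\{0,\dots,M\}$. There are finitely many jobs. Job $j$ has an integer release date $r_j$, an integer deadline $d_j$ and a real processing time $p_j>0$. Its \emph{window} is $I_j=[r_j,d_j)$, and its \emph{laxity} is $\ell_j=|I_j|-p_j$. A job uses at most one machine at a time. The instance is \emph{feasible} if all jobs can be processed within their windows using at most $m(t)$ machines at each time $t$. An online algorithm knows $m$ from the start and learns of job $j$ at time $r_j$.

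\paragraph{Notation.}
We write $y^+=\max\{y,0\}$, $I(S)=\bigcup_{j\in S}I_j$ and $u(T)=\int_Tu$. Functions of time are step functions. Sets of times are finite unions of intervals, unless stated otherwise.

We describe a schedule by \emph{rates} $0\le x_j\le\one_{I_j}$. Job $j$ receives \emph{work} $x_j(I_j)$, and its \emph{idle time} is $|I_j|-x_j(I_j)$. The schedule has \emph{load} $f$ if $\sum_jx_j\le f$ everywhere. Jobs arrive only between slots, so an online algorithm can compute its rates for a slot when the slot begins. For an integer $c$, McNaughton's wrap-around rule~\cite{McN59} then realizes load $c\cdot m$ either on $c\cdot m(t)$ unit-speed machines or on $m(t)$ machines of speed $c$. Hence it suffices to bound the load.

The \emph{clock} of a set $X$ of slots is obtained by deleting all other slots and closing the gaps. Windows remain intervals. The \emph{volume} of a set $T$ is $\mu(T)=\int_Tm$. In the \emph{volume clock} of $X$, we also stretch each slot $t$ to length $m(t)$ and divide the rates in it by $m(t)$. This preserves work and turns load $c\cdot m$ into load $c$.

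\paragraph{Feasibility.}
A \emph{capped job} $(u,q)$ has a function $u\ge0$ supported on its window and a demand $q$. It must receive work $q$ at rates $x\le u$. An ordinary job is the case $(\one_{I_j},p_j)$. The \emph{contribution} of a capped job to a set $T$ is
\[
\Gamma(T)=\big(q-u(T^c)\big)^+=\big(u(T)-\ell\big)^+,\qquad\text{where }\ell=u(\mathbb R)-q .
\]
The following criterion rests on Horn's flow formulation~\cite{Horn74}. For ordinary jobs it is stated in~\cite{CMS14}.

\begin{lemma}\label{lem:cut}
A set of capped jobs is feasible with constant load $C$ if and only if $\sum_j\Gamma_j(T)\le C|T|$ for all $T$. Necessity holds for all measurable $T$.
\end{lemma}
\begin{proof}
Job $j$ must receive work at least $\Gamma_j(T)$ in $T$, which gives necessity. For sufficiency, divide time into intervals $E$ on which all caps are constant. Build a network with capacity $q_j$ from the source to $j$, capacity $u_j(E)$ from $j$ to $E$, and capacity $C|E|$ from $E$ to the sink. If the intervals on the source side of a cut have union $T$, the cut has capacity at least $C|T|+\sum_j\min\{q_j,u_j(T^c)\}\ge\sum_jq_j$.
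\end{proof}

\paragraph{Modifying schedules.}
We use a standard covering fact and two consequences.

\begin{lemma}\label{lem:cover}
Let $\alpha,\beta$ be measures, and let $U$ be a finite union of intervals $I$ that each satisfy $\alpha(I)\le C\beta(I)$. Then $\alpha(U)\le2C\beta(U)$.
\end{lemma}
\begin{proof}
A minimal subfamily with union $U$ covers each point at most twice.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose weights $w_j\ge0$ satisfy $\sum_{j\in S}w_j|I_j|\le C|I(S)|$ for every job set $S$. For each integer $n\ge1$, there are functions $0\le g_j\le\one_{I_j}$ with $g_j(I_j)\ge(1-2^{-n})|I_j|$ and $\sum_jw_jg_j\le4nC$.
\end{lemma}
\begin{proof}
We may assume $w_j>0$. Apply Lemma~\ref{lem:cut} to the capped jobs $(w_j\one_{I_j},(1-2^{-n})w_j|I_j|)$. Given $T$, let $S_i$ contain the jobs with $2^{-i}<|T\cap I_j|/|I_j|\le2^{1-i}$. Only $S_1,\dots,S_n$ contribute to $T$. Lemma~\ref{lem:cover} gives $|I(S_i)|\le2^{i+1}|T|$, so $S_i$ contributes at most $2^{1-i}C|I(S_i)|\le4C|T|$.
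\end{proof}

The next proof uses the interval expansion of~\cite{CMS14}. Im et al.~\cite{IMPS17} also exploit that very tight jobs can give up much of their laxity at constant cost.

\begin{lemma}\label{lem:lax}
Let $Q\ge2$. If ordinary jobs with $\ell_j\le|I_j|/(2Q)$ are feasible with load $C$, then jobs with the same windows and laxities $2\ell_j/Q$ are feasible with load $6C$.
\end{lemma}
\begin{proof}
Fix $T$. By Lemma~\ref{lem:cut}, it suffices to bound $\sum_j|T\cap I_j|$ by $6C|T|$, where the sum is over the jobs with $|T\cap I_j|>2\ell_j/Q$. Let $\Gamma_j$ refer to the original laxities. If $|T\cap I_j|\ge|I_j|/Q$, then $|T\cap I_j|\ge2\ell_j$ and so $|T\cap I_j|\le2\Gamma_j(T)$. These jobs account for at most $2C|T|$.

Let $E$ be the union of all open intervals $J$ with $|T\cap J|>|J|/Q$. It contains all but finitely many points of $T$. Applying Lemma~\ref{lem:cover} to finite covers of compact subsets of $E$ gives $|E|\le2Q|T|$. Consider a remaining job $j$ and a component $J$ of $E\cap\operatorname{int}I_j$. We claim that $|T\cap J|\le|J|/Q$. This is clear if $J=\operatorname{int}I_j$. Otherwise $J$ has an endpoint outside $E$, and if the claim failed, a slight extension of $J$ would put this endpoint in $E$. Hence $|E\cap I_j|\ge Q|T\cap I_j|>2\ell_j$, and so $\Gamma_j(E)\ge Q|T\cap I_j|/2$. The remaining jobs account for at most $(2/Q)C|E|\le4C|T|$.
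\end{proof}

\section{Jobs with Spare Laxity}\label{sec:spare}

In this section the number $m$ of machines is constant, and the jobs have much more laxity than an offline schedule needs.

\begin{theorem}\label{thm:spare}
Let $m$ and $D$ be given positive integers. Consider ordinary jobs with positive laxities that would be feasible on $m$ machines even with laxities $\ell_j/(2D)$. Suppose that $D\ge8m$, or that $D\ge32$ and $|I_j|\le2^{D/4}\ell_j$ for all $j$. Then an online algorithm meets all deadlines on $16m$ machines.
\end{theorem}

The algorithm is a variant of the budget algorithm of~\cite{CMS18}, and the case $D\ge8m$ is essentially contained in that work. If $D>8m$, we replace $D$ by $8m$. Let $\delta=\lceil8m/D\rceil$. A job is \emph{younger} than another if it is released later, with ties broken in a fixed way. A job is \emph{present} throughout its window, even after it has received enough work. It \emph{waits} whenever it is present and does not run.

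\medskip\noindent
\textbf{Algorithm \textsf{Threshold}:} A job whose total waiting time lies in $[h\ell_j/D,(h+1)\ell_j/D)$ has threshold $\delta h$. At each time, scan the present jobs from youngest to oldest. Run a job if the number of younger running jobs is less than its threshold.
\medskip

The set of times at which a job waits with threshold $\delta h$ is its \emph{phase} $h$.

\begin{proof}[Proof of Theorem~\ref{thm:spare}]
If no job completes phase $D-1$, all deadlines are met and at most $\delta(D-1)\le16m$ jobs run at any time. So suppose that $j^\star$ is the first job to complete this phase.

A \emph{chain} consists of a time $t$, a list $j_1,\dots,j_n=j^\star$ of jobs present at $t$, ordered from younger to older, and an index $b<n$ such that $j_1,\dots,j_b$ are the $b$ youngest running jobs at $t$. Let $\mathcal C_1$ contain one chain for each time in phase $D-1$ of $j^\star$. It lists the $b=\delta(D-1)$ youngest running jobs and then $j^\star$.

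Consider a chain and an index $i\le b$. Job $j_i$ runs at $t$, so its threshold is at least $i$. It has therefore completed phase $h=\lceil i/\delta\rceil-1$. For each time $t'$ in this phase, we form a \emph{successor} with index $\delta h$. It lists the $\delta h$ youngest running jobs at $t'$ and then $j_i,\dots,j_n$. This is a chain: the new jobs are younger than $j_i$ because $j_i$ waits at $t'$, and $j_i,\dots,j_n$ are present because $r_{j_i}\le t'\le t$. Since $\delta h\ge i-\delta$, the list gets shorter by at most $\delta-1$.

Let $\mathcal C_{s+1}$ consist of $\mathcal C_s$ and all successors of its chains. Let $T_s$ be the set of times and $F_s$ the set of jobs that occur in $\mathcal C_s$. Then $T_s\subseteq I_{j^\star}$ is a union of phases. By induction, every chain in $\mathcal C_s$ has at least $8m-s(\delta-1)$ jobs, and every job in $F_s$ has a complete phase in $T_{s+1}$. A complete phase is twice as long as the reduced laxity $\ell_j/(2D)$. As long as $s(\delta-1)\le4m$, Lemma~\ref{lem:cut} for the reduced laxities therefore gives
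\[
4m|T_s|\le\sum_{j\in F_s}|T_{s+1}\cap I_j|\le2m|T_{s+1}| .
\]
Thus $|I_{j^\star}|\ge2^s\ell_{j^\star}/D$ for all such $s$. If $D=8m$, then $\delta=1$ and $s$ is unbounded, a contradiction. Otherwise we may take $s=\lfloor D/2\rfloor$, because $\delta-1<8m/D$. This is again a contradiction, since $2^{\lfloor D/2\rfloor}/D>2^{D/4}$ for $D\ge32$.
\end{proof}

\section{Jobs that Tolerate a Small Loss}\label{sec:tol}

We now allow arbitrary caps but permit a small shortfall. The windows have length at least $1$ and lie in a known bounded interval. Each job, including its cap, is known when its window begins.

\begin{theorem}\label{thm:tol}
Let $C>0$ and a sufficiently large integer $Q$ be given. Consider capped jobs $(u_j,q_j)$ that are feasible with load $C$, and let $b_j=\max u_j$. There is an online algorithm with load $\OO(C\log Q/\log\log Q)$ that gives each job $j$ work at least $q_j-b_j|I_j|/Q$.
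\end{theorem}

\subsection{Description}

By scaling we assume $C=1$, and by truncating the caps we assume $u_j\le1$. Let $L=3Q^2+1$ and $\varepsilon=L^{-2}$. Let $n$ be the smallest positive integer with $n^{-n}\le\varepsilon^2$, so that $n=\OO(\log Q/\log\log Q)$.

The algorithm passes work through a sequence of stages, in the spirit of the layered analysis of online assignment by Azar, Naor and Rom~\cite{ANR95}. To handle all time scales at once, we use shifted grids and stopping times, which are standard in dyadic analysis~\cite{LN19}.

\paragraph{Boxes.}
For $\theta\in\{0,1/3\}$, a \emph{box} of scale $s$ is an interval $[L^s(z+\theta),L^s(z+1+\theta))$ with $z\in\mathbb Z$. As $L\equiv1\pmod3$, any two boxes with the same $\theta$ are nested or disjoint. For a job $j$, choose $s$ with $L^{s-1}<3|I_j|\le L^s$. The interior of $I_j$ cannot contain endpoints of scale $s$ from both grids. Hence $I_j$ lies in a box $B_j$ of scale $s$, and $|B_j|<3L|I_j|$.

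We divide the jobs into four groups by $\theta$ and the parity of $s$, and schedule the groups separately. Fix a group, and consider only boxes with its shift and parity, in the finite range of scales that is needed. The \emph{cells} of a box $B$ of scale $s$ are the boxes of scale $s-2$ inside it. They have length $\varepsilon|B|$.

We \emph{trim} each job $j$. We set $u_j$ to zero on the at most two cells of $B_j$ that $I_j$ covers only partly, and we lower $q_j$ by $2\varepsilon b_j|B_j|$. Jobs without remaining demand are ignored. Trimming preserves feasibility. A job enters the following procedure at the beginning of its first full cell.

\paragraph{Cascades.}
A \emph{cascade} has stages $1,\dots,2n$. Each stage holds pending \emph{parts}, which are capped jobs. The \emph{residual} of a part consists of its future cap and its remaining demand. We maintain that the residuals in each stage are feasible with load $4$.

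\medskip\noindent
\textbf{Algorithm \textsf{Cascade}:}
\begin{itemize}
\item \emph{Insert.} New jobs enter stage $1$. Suppose that $(u,q)$, with contribution $\Gamma$, enters stage $h$ at time $t$. Let $\Gamma^h$ be the total contribution of the residuals in this stage. Choose $T\subseteq[t,\infty)$ to maximize $\Gamma^h(T)+\Gamma(T)-4|T|$. If the maximum is zero, the job becomes a part in stage $h$. Otherwise we \emph{split} it at $T$: the stage accepts the part $(u\one_{T^c},u(T^c))$, and the job $(u\one_T,\Gamma(T))$ enters stage $h+1$. Whatever enters stage $2n+1$ is lost.
\item \emph{Discard.} A part of job $j$ is discarded if its remaining demand is at most $\varepsilon b_j|B_j|$. We test this when the part is created and at every cell boundary of $B_j$.
\item \emph{Serve.} Between these events, each stage follows a schedule of its residuals with load $4$. We use additional load of up to $2n+1$ to raise rates to the caps, starting with the highest stage.
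\end{itemize}

The maximum exists, since by convexity it is attained at a union of intervals on which all caps are constant. Because of the discarding rule, no part is completed in the interior of a cell, and no part receives more than its demand. The caps of the parts of job $j$ sum to at most $u_j$.

\paragraph{Roots.}
Some boxes are declared \emph{roots}, and each root has its own cascade. Job $j$ enters the cascade of the smallest root containing $B_j$. All boxes of the largest scale are roots. When another box $B$ begins, let $B_0$ be the smallest root that properly contains it. Let $Y(B)$ be the set of times in $B$ at which the parts now pending in stages $n+1,\dots,2n$ of the cascade of $B_0$ have total cap more than $1$. If $|Y(B)|>\varepsilon|B|$, then $B$ becomes a root, and we call it a \emph{child} of $B_0$. Simultaneous events are handled from larger to smaller boxes, and the root decision for a box precedes the insertion of its jobs.

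All cascades are simulated as described. At time $t$, we actually execute only the rates of the cascades of the two smallest roots containing $t$. The load of all four groups together is thus at most $8(10n+1)$.

\subsection{Analysis}

\begin{lemma}\label{lem:inv}
The residuals in each stage remain feasible with load $4$. The jobs that enter any fixed stage are feasible with load $1$.
\end{lemma}
\begin{proof}
Serving, discarding and accepting a whole job preserve the first property. Consider a split at $T$. Then $\Gamma(T)>0$, so
\begin{equation}\label{eq:split}
\Gamma(T\cup X)=\Gamma(T)+u(X\setminus T)\qquad\text{for all }X.
\end{equation}
The accepted part contributes $u(X\setminus T)$ to $X$. For $X\subseteq[t,\infty)$, convexity of $y\mapsto y^+$ and the choice of $T$ give
\[
\Gamma^h(X)-\Gamma^h(X\cap T)\le\Gamma^h(T\cup X)-\Gamma^h(T)\le4|X\setminus T|-u(X\setminus T).
\]
Adding $\Gamma^h(X\cap T)\le4|X\cap T|$ yields $\Gamma^h(X)+u(X\setminus T)\le4|X|$, as required by Lemma~\ref{lem:cut}.

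The job that is passed on contributes $\Gamma(X\cap T)\le\Gamma(X)$ to any $X$. The second property follows by induction over the stages.
\end{proof}

Fix a box $B$ and the cascade of the smallest root containing it. A job $j$ of this cascade with $B_j\subseteq B$, and everything split from it, is called \emph{inner}. Other pending parts whose caps do not vanish on $B$ are \emph{outer}. They belong to boxes that properly contain $B$, so they stay the same throughout $B$. Let $U_h\subseteq B$ be the union of the supports of the inner jobs entering stage $h$. By Lemma~\ref{lem:inv}, these jobs have total demand at most $|U_h|$.

\begin{lemma}\label{lem:decay}
Let $Y\subseteq B$. If the outer parts in stages $h,\dots,2n$ have total cap at most $1$ on $B\setminus Y$, then $|U_{h+1}|\le2|Y|+|U_h|/n$.
\end{lemma}
\begin{proof}
Let $Z_0$ consist of $Y$ and of all times in $B$ at which some pending part in stages $h,\dots,2n$ runs below its cap. On $Z_0\setminus Y$, these stages receive total rate at least $2n+1$, of which at least $2n$ goes to inner parts. Hence $|Z_0|\le|Y|+|U_h|/(2n)$.

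Let $T_1,\dots,T_f$ be the sets at which stage $h$ splits inner jobs. Put $Z_i=Z_{i-1}\cup(T_i\cap B)$ and $X_i=Z_i\setminus Z_{i-1}$. Let $G$ be the total contribution of all inner parts that stage $h$ ever accepts, taken with their original caps and demands. We claim that
\begin{equation}\label{eq:marg}
G(Z_i)-G(Z_{i-1})\ge2|X_i| .
\end{equation}
Let $t$ be the time of the $i$th split. By the choice of $T_i$, removing $X_i$ from $T_i$ lowers $\Gamma^h+\Gamma$ by at least $4|X_i|$. The entering job accounts for at most $|X_i|$ of this decrease, and so do the outer parts. Thus the residuals of the inner parts account for at least $2|X_i|$.

Consider such a part $(u,q)$, and let $\ell=u(\mathbb R)-q$. Its residual contributes $(u(T_i)-\ell')^+$ to $T_i$, where $\ell'$ is its total future cap minus its remaining demand. The part has run at its cap outside $Z_0$, so $\ell'\ge\ell-u(Z_0\cap(-\infty,t))$. As $u$ is supported on $B$ and $T_i\subseteq[t,\infty)$, we get $u(Z_i)-\ell\ge u(T_i)-\ell'$. By convexity, removing $X_i$ from $Z_i$ lowers the contribution of the original part by at least as much as removing it from $T_i$ lowers that of the residual. This proves~\eqref{eq:marg}.

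Summing~\eqref{eq:marg} gives $G(Z_f)\ge2|Z_f|-2|Z_0|$. On the other hand, $Z_f$ contains every $T_i\cap B$. By~\eqref{eq:split}, no accepted inner part contributes more to $Z_f$ than the entering job it came from. Lemma~\ref{lem:inv} then gives $G(Z_f)\le|Z_f|$. Hence $|U_{h+1}|\le|Z_f|\le2|Z_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tol}]
First consider a root $B_0$. It has no outer parts, so Lemma~\ref{lem:decay} gives $|U_{n+1}|\le n^{-n}|B_0|\le\varepsilon^2|B_0|$. This bounds the total simulated work in stages $n+1,\dots,2n$ of its cascade. For each child $B$ of $B_0$, these stages receive total rate at least $1$ on $Y(B)$, and $|Y(B)|>\varepsilon|B|$. The children are disjoint, so they cover at most an $\varepsilon$ fraction of $B_0$.

Now consider a job $j$ and its box $B=B_j$. For $h>n$, Lemma~\ref{lem:decay} applies with $Y=\emptyset$ if $B$ is a root and with $Y=Y(B)$ otherwise. In both cases $|Y|\le\varepsilon|B|$. Therefore $|U_{2n+1}|\le4\varepsilon|B|+n^{-n}|B|\le5\varepsilon|B|$.

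We count the losses of $j$ in units of $\varepsilon b_j|B|$. Trimming costs at most $2$ units, discarding at most $2n$, and leaving the last stage at most $5$. Finally, the rates of $j$ are executed except inside grandchildren of its root. Every child of this root that meets $B$ lies inside $B$, so these grandchildren cover at most $\varepsilon|B|$ of $B$. This costs at most one more unit. For large $Q$, the total loss is at most
\[
(2n+8)\,\varepsilon b_j|B|\le(2n+8)\cdot3b_j|I_j|/L\le b_j|I_j|/Q.\qedhere
\]
\end{proof}

\section{An Algorithm for General Profiles}\label{sec:gen}

\begin{theorem}\label{thm:ub}
There is a deterministic online algorithm that schedules every feasible instance with load $\OO(\log\log M/\log\log\log M)\cdot m$.
\end{theorem}

We delete the slots without machines and measure windows and laxities in the remaining time. We round $m(t)$ up to a power of two, which costs a factor of $2$. By increasing $M$, we may assume that $M=2^K$, that $K$ exceeds a large absolute constant, and that $m(t)\in\{2^0,\dots,2^{K-1}\}$. Set
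\[
R=M^5,\qquad\Delta=K^4,\qquad P=16\Delta^8 .
\]
\emph{Level} $k$ is the set $A_k=\{t:m(t)=2^k\}$. The nonempty sets $I_j\cap A_k$ are the \emph{pieces} of job $j$. Such a piece has length $a_{jk}=|I_j\cap A_k|$ and volume $V_{jk}=2^ka_{jk}$. The pieces of a job are disjoint, so different subroutines can handle them without running the job in parallel. We omit the index $j$ when the job is clear.

Two kinds of jobs are handled separately. Jobs with $\ell_j=0$ run throughout their windows, which takes load $m$. For jobs with $p_j\le|I_j|/(4M)$, we work in the volume clock of the whole horizon and put $w_j=4p_j/\mu(I_j)\le1/M$. By Lemma~\ref{lem:spread} with $C=4$ and $n=1$, the capped jobs $(w_j\one_{I_j},2p_j)$ are feasible with load $16$. Theorem~\ref{thm:tol} with a constant $Q\ge4$ gives each of them work at least $p_j$. In real time, the rates are at most $w_jm(t)\le1$ and the load is $\OO(m)$. From now on, all jobs satisfy $\ell_j>0$ and $p_j>|I_j|/(4M)$.

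\subsection{Description}

When a job is released, we distribute its work in three steps. These steps depend only on the job and the profile.

\paragraph{Step 1: long pieces.}
Let $\eta=\ell/R$. A piece is \emph{short} if $a_k<\eta$, \emph{long} if $a_k>R^4\eta$, and \emph{middle} otherwise. Short pieces are not used. Each long piece becomes an ordinary job with laxity $\eta$ in the clock of $A_k$. For each level, one copy of \textsf{Threshold} schedules these jobs. The remaining demand is
\[
p'=p-\sum_{k\text{ long}}(a_k-\eta).
\]
If $p'\le0$, we are done. Otherwise we call the job \emph{open}. In the next two steps, $k$ ranges over its middle pieces only.

\paragraph{Step 2: heavy pieces.}
The \emph{cost} of placing work $z_k$ in the middle pieces is $\sum_kz_k/V_k$. Let $\gamma>0$ be the minimum cost subject to $0\le z_k\le a_k$ and $\sum_kz_k=p'+\eta$. Lemma~\ref{lem:reserve} below shows that such amounts exist. Let $\nu$ be the largest $v\ge0$ with $\sum_{k:V_k\ge v}a_k\ge p'+\eta+\gamma v$. The left-hand side is nonincreasing and left-continuous in $v$, so $\nu$ exists and
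\begin{equation}\label{eq:nu}
\sum_{k:V_k>\nu}a_k\ \le\ p'+\eta+\gamma\nu\ \le\ \sum_{k:V_k\ge\nu}a_k .
\end{equation}
Define
\[
\lambda=\frac{\eta+\gamma\nu}{2\Delta}.
\]
A middle piece is \emph{heavy} if $\gamma V_k>\Delta^7\lambda$, and \emph{flexible} otherwise. Each heavy piece with $a_k>\lambda/(2K)$ becomes an ordinary job with laxity $\lambda/(2K)$ in the clock of $A_k$. For each level, a second copy of \textsf{Threshold} schedules these jobs. The remaining demand is
\[
q=p'-\sum_{k\text{ heavy}}\big(a_k-\lambda/(2K)\big)^+ .
\]
If $q\le0$, we are done.

\paragraph{Step 3: flexible pieces.}
Let $F$ be the union of the flexible pieces, and let
\[
u(t)=\min\{1,\,4\Delta\gamma\,m(t)\}\cdot\one_F(t).
\]
In Subsection~\ref{sec:zones} we construct nested sets $W_i$ of slots from the profile. \emph{Zone} $i$ is the set $W_{i-1}\setminus W_{i+1}$. We choose $i$ by applying Lemma~\ref{lem:zones} to $I_j$, $F$ and $v=\Delta^7\lambda/\gamma$. The job is sent to zone $i$ with demand $q+\lambda/4$ and with the cap $u$ restricted to the zone. Each zone runs the algorithm of Theorem~\ref{thm:tol} in its own volume clock, with $C=36$ and $Q=P^4$.

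\subsection{Zones}\label{sec:zones}

A window may have far more volume than its flexible pieces. Zones hide this excess, so that Theorem~\ref{thm:tol} applies with a small $Q$. The construction is an analogue of tree decompositions in which each vertex lies in at most two bags~\cite{BE97,DO95}.

\begin{lemma}\label{lem:zones}
There are sets of slots $W_{-1}=W_0\supseteq W_1\supseteq\cdots$, depending only on the profile, such that $W_0$ is the whole horizon, $W_i$ is empty for large $i$, and the following holds. Let $I$ be an interval of slots and $v>0$. Let $F$ be a union of sets $I\cap A_k$, each of volume at most $v$, with $\mu(F)>v/P$. Then there is an $i\ge0$ with
\[
F\subseteq W_{i-1},\qquad\mu(F\cap W_{i+1})\le v/P,\qquad\mu(I\cap W_{i-1})\le P^3v .
\]
\end{lemma}
\begin{proof}
For a set $X$ of slots and $\theta>0$, let $E_\theta(X)$ be the union of all sets $J\cap A_k$, where $J$ is an interval of slots and $\mu(J\cap A_k)<\theta\mu(J\cap X)$. The operator $E_\theta$ is monotone, and $E_P(X)\supseteq X$. Lemma~\ref{lem:cover}, applied to each level, gives $\mu(E_\theta(X))\le2K\theta\mu(X)$.

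Let $W_{-1}=W_0$ be the whole horizon. Start with $W_i=\emptyset$ for $i\ge1$, and repeatedly make the simultaneous updates
\[
W_i\leftarrow E_P(W_{i+1})\cup E_{P^{-3}}(W_{i-2})\qquad(i\ge1).
\]
By monotonicity the sets only grow. With $\beta=1/(4KP)$, the updates preserve the bounds $\mu(W_i)\le\beta^i\mu(W_0)$ for $i\ge-1$, because
\[
2KP\beta^{i+1}+2KP^{-3}\beta^{i-2}=\big(1/2+32K^3/P\big)\beta^i\le\beta^i .
\]
Every slot has volume at least $1$. Thus only finitely many sets ever become nonempty, and the process reaches a fixed point. Its sets are nested, since $W_i\supseteq E_P(W_{i+1})$.

Let $i\ge0$ be the largest index with $\mu(F\cap W_i)>v/P$. This gives the second property. Since $v<P\mu(I\cap W_i)$, we have $F\subseteq E_P(W_i)\subseteq W_{i-1}$. If $\mu(I\cap W_{i-1})>P^3v$, then $F\subseteq E_{P^{-3}}(W_{i-1})\subseteq W_{i+1}$, which contradicts the choice of $i$.
\end{proof}

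As the sets $W_i$ are nested, each slot lies in at most two zones.

\subsection{Analysis}

We verify the hypotheses of the subroutines by modifying an offline schedule. The first lemma creates a small reserve.

\begin{lemma}\label{lem:reserve}
There is a schedule $x$ with load $2m$ that gives each open job work exactly $p'_j+\eta_j$, all of it in middle pieces.
\end{lemma}
\begin{proof}
We first find a schedule with load $M^3$ in which each job has idle time at most $\ell_j/2$. All jobs are feasible with constant load $M$. For those with $\ell_j\le|I_j|/8$, Lemma~\ref{lem:lax} with $Q=4$ gives load $6M$. The others satisfy $\sum_{j\in S}|I_j|\le4M\sum_{j\in S}p_j\le4M^2|I(S)|$. For them, Lemma~\ref{lem:spread} with $w_j=1$ and $n=4$ gives load $64M^2$.

Take a convex combination of this schedule, with weight $M^{-3}$, and a feasible schedule with load $m$. The result has load $m+1\le2m$. It gives each job work at least $p+\ell/(2M^3)\ge p+(K+1)\eta$. The short and long pieces have total length at most $p-p'+K\eta$. So the middle pieces receive at least $p'+\eta$, and we drop the excess.
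\end{proof}

Let $\gamma_j^\star\ge\gamma_j$ be the cost of the work that $x$ gives to an open job $j$. We show that every open job can be granted a $\gamma_j^\star/\Delta$ share of the capacity on almost all of its middle pieces.

\begin{lemma}\label{lem:share}
There are functions $0\le g_j\le1$, supported on the middle pieces of the open jobs, such that $\sum_j\gamma_j^\star g_j\le\Delta$ and the integral of $1-g_j$ over each middle piece of $j$ is at most $\eta_j/R^2$.
\end{lemma}
\begin{proof}
Fix a level $k$ and a set $S$ of open jobs with a middle piece on it. For a level $k'$ and an integer $i$, let $S'\subseteq S$ contain the jobs that have a middle piece on level $k'$ with $2^i\le a_{jk}/a_{jk'}<2^{i+1}$. The load bound for $x$ and Lemma~\ref{lem:cover} give
\[
\sum_{j\in S'}\frac{x_j(A_{k'})}{V_{jk'}}\,a_{jk}\le2^{i+1-k'}\sum_{j\in S'}x_j(A_{k'})\le2^{i+2}|I(S')\cap A_{k'}|\le8|I(S')\cap A_k| .
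\]
The lengths of two middle pieces of a job differ by a factor of at most $R^4=2^{20K}$. Hence at most $41K^2$ pairs $(k',i)$ occur, and $\sum_{j\in S}\gamma_j^\star a_{jk}\le328K^2|I(S)\cap A_k|$. We define the $g_j$ on $A_k$ by Lemma~\ref{lem:spread} in the clock of $A_k$, with $n=30K$. The lemma follows from $120K\cdot328K^2\le\Delta$ and $2^{-30K}a_{jk}\le\eta_j/R^2$.
\end{proof}

\begin{lemma}\label{lem:ref}
There is a schedule $x''$ on the middle pieces with load $4m$ such that, for each open job,
\begin{enumerate}
\item[(i)] the work is at least $p'+\lambda$,
\item[(ii)] the cost is at most $2\Delta\gamma$, and
\item[(iii)] the idle time in each heavy piece is at most $4\Delta^2\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an open job, let $\kappa=\min\{\gamma^\star,\Delta\gamma\}\ge\gamma$. Let $e\le K\eta/R^2\le\eta/4$ be the integral of $1-g_j$ over all its middle pieces.

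We first define a schedule $x'$. If $\gamma^\star\le\Delta\gamma$, let $x'_j=x_j$. Otherwise take amounts $z_k$ of minimum cost, and let $x'_j=(z_k/a_k)g_j$ on piece $k$. Here $z_k/a_k\le\gamma2^k\le\gamma^\star2^k/\Delta$, so by Lemma~\ref{lem:share} these jobs add load at most $m$. In both cases, $x'_j$ has cost at most $\kappa$ and work between $p'+\eta-e$ and $p'+\eta$.

On piece $k$, we now set
\[
x''_j=x'_j+(1-x'_j)\,s_k\,g_j,\qquad\text{where }s_k=\min\{1,\kappa2^k/\Delta\}.
\]
The rates remain at most $1$, and Lemma~\ref{lem:share} shows that the load again grows by at most $m$. The cost grows by at most $\kappa/\Delta\le\gamma$ per piece, which proves (ii).

For (i), let $y_k$ be the idle time of $x'_j$ in piece $k$. We claim that $s_ky_k\ge\min\{y_k,\gamma V_k\}/(2\Delta)$. This is clear if $s_k=1$ or $y_k\ge a_k/2$. Otherwise the piece alone costs more than $2^{-k-1}$. Then $\kappa2^k>1/2$ and $s_k>1/(2\Delta)$, which proves the claim. By~\eqref{eq:nu}, the pieces with $V_k\ge\nu$ have total idle time at least $\gamma\nu$. Hence $\sum_ks_ky_k\ge\gamma\nu/(2\Delta)$. The added work is at least $\sum_ks_ky_k-e$, so the total work is at least $p'+\eta-2e+\gamma\nu/(2\Delta)\ge p'+\lambda$.

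For (iii), note that heavy pieces satisfy $V_k>\nu$, because $\gamma\nu\le2\Delta\lambda$. By the cost bound, $x'_j$ places work at most $\Delta\gamma\nu$ in pieces with $V_k\le\nu$. By~\eqref{eq:nu}, its total idle time in the other middle pieces is then at most $e+(\Delta+1)\gamma\nu\le4\Delta^2\lambda$. Since $x''\ge x'$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We consider the three steps in turn.

\smallskip\noindent\textbf{Long pieces.}
In a feasible schedule, each piece of job $j$ has idle time at most $\ell_j$. So the long pieces on level $k$ are feasible with load $2^k$ and laxities $\ell_j$. Their lengths exceed $R^3\ell_j$. By Lemma~\ref{lem:lax} with $Q=R^2$, they are feasible with load $6\cdot2^k$ and laxities $2\eta_j/R$. For $D=48\cdot2^k$, these laxities are at most $\eta_j/(2D)$. The first case of Theorem~\ref{thm:spare} thus schedules the long pieces with load $96\cdot2^k$ on level $k$.

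\smallskip\noindent\textbf{Heavy pieces.}
We show that the heavy pieces scheduled on level $k$ are feasible with load $25\cdot2^k$ and laxities $\lambda_j/(4K^3)$.

Pieces with $\gamma_j2^k\ge\Delta$ can run at rates $g_j$. By Lemma~\ref{lem:share}, this takes load $2^k$. The idle time is at most $\eta_j/R^2\le2\Delta\lambda_j/R^2\le\lambda_j/(4K^3)$.

The other heavy pieces have length $a_{jk}>\gamma_jV_{jk}/\Delta>\Delta^6\lambda_j$. By Lemma~\ref{lem:ref}(iii), they are feasible with load $4\cdot2^k$ and laxities $4\Delta^2\lambda_j$. Lemma~\ref{lem:lax} with $Q=\Delta^3$ gives load $24\cdot2^k$ and laxities $8\lambda_j/\Delta\le\lambda_j/(4K^3)$.

The ratio of the length of a heavy piece to its laxity $\lambda_j/(2K)$ is at most $4K\Delta R^4\le2^{K^2/4}$. The second case of Theorem~\ref{thm:spare}, with $D=K^2$, thus schedules the heavy pieces with load $400\cdot2^k$ on level $k$.

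\smallskip\noindent\textbf{Flexible pieces.}
Consider the jobs that reach Step~3. The heavy pieces of such a job have total length at most $p'-q+\lambda/2$. By Lemma~\ref{lem:ref}(i), $x''$ gives it work at least $q+\lambda/2$ in $F$.

We next make this schedule respect the caps. On pieces with $4\Delta\gamma_j2^k\ge1$, we keep $x''$. For the other flexible pieces on level $k$, let $w_j=2x''_j(A_k)/a_{jk}$. By Lemma~\ref{lem:ref}(ii), $w_j\le4\Delta\gamma_j2^k$. Lemma~\ref{lem:spread} applies to these weights in the clock of $A_k$, with $C=8\cdot2^k$ and $n=1$. It yields rates of at most $w_j$ that give each piece at least its previous work, with load $32\cdot2^k$. Hence the capped jobs $(u_j,q_j+\lambda_j/2)$ are feasible with load $36m$.

Let $v=\Delta^7\lambda/\gamma$. In a set of volume at most $v/P$, the cap $u$ allows work at most $4\Delta\gamma v/P=\lambda/4$. Therefore $\mu(F)>v/P$, and Lemma~\ref{lem:zones} applies. For the same reason, restricting the job to its zone removes work at most $\lambda/4$. So the jobs sent to a zone are feasible with load $36$ in its volume clock. In this clock, a job has cap at most $4\Delta\gamma$ and a window of length at most $P^3v$. Its shortfall in Theorem~\ref{thm:tol} is at most $4\Delta\gamma P^3v/P^4=\lambda/4$, so it receives work at least $q$. Each slot lies in at most two zones, and $Q=K^{\OO(1)}$. Step~3 thus needs load $\OO(\log K/\log\log K)\cdot m$.

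\smallskip
By the definitions of $p'$ and $q$, every job receives work at least $p_j$ in total. As $K=\log_2M$, the theorem follows.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Lower Bound for Known Profiles}

We allow the algorithm rate $\sigma$ for each job and load $\sigma\cdot m$. This includes $\sigma$-machine and $\sigma$-speed algorithms, so the next result completes the proof of Theorem~\ref{thm:main}. The adversary repeatedly shrinks a set of competing queues, as in lower bounds for online assignment and switching~\cite{ANR95,BFLN03}. We use the profile to give each queue a period that is of little use to the others.

\begin{theorem}\label{thm:lb}
For every integer $\sigma\ge1$, there is a profile with $\log\log M=\OO(\sigma\log(2\sigma))$ on which every online algorithm with rates at most $\sigma$ and load $\sigma\cdot m$ misses a deadline of some feasible instance. A randomized algorithm does so with probability at least $1/4$.
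\end{theorem}
\begin{proof}
Let $r=13\sigma$, $b=2\sigma$, $n=b^r$, $L=8\sigma$ and $V=L^n$. The profile begins with \emph{rounds} $h=1,\dots,r$, where round $h$ has one machine and length $b^{r-h}V$. They are followed by \emph{periods} $i=1,\dots,n$, where period $i$ has $L^{n-i}$ machines and length $L^i$. Thus $M=L^{n-1}$, which satisfies the stated bound. A \emph{batch of class $i$} consists of $L^{n-i}$ jobs of size $L^i$, due at the end of period $i$. Its total size is $V$, and it fits exactly into that period.

Let $C_1=\{1,\dots,n\}$. For $h=1,\dots,r$, let $C_{h+1}$ be a uniformly random subset of $C_h$ of size $b^{r-h}$. Then $C_{r+1}$ contains a single class $i^\star$. At the beginning of round $h$, we release one batch of each class in $C_h$.

Every such instance is feasible. In round $h$, process the new batches of the classes in $C_{h+1}$. Each class has at most one further batch, which is processed in its own period.

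Up to the end of round $h$, the algorithm has seen only $C_1,\dots,C_h$. Given these sets, $i^\star$ is uniform in $C_h$. The expected work on class $i^\star$ in round $h$ is therefore at most $\sigma b^{r-h}V/|C_h|=V/2$. This class has total size $rV$. By Markov's inequality, with probability at least $1/4$, at least $rV/3$ of it remains after the last round.

The periods before period $i^\star$ have total length less than $2L^{i^\star-1}$. In them, each job of class $i^\star$ receives at most $2\sigma L^{i^\star-1}=L^{i^\star}/4$, so the class receives at most $rV/4$. In its own period, it receives at most $\sigma V$. Since $rV/4+\sigma V<rV/3$, a deadline is missed. By averaging, some fixed instance makes the algorithm fail with probability at least $1/4$.
\end{proof}

\subsection{Lower Bounds for Profiles Revealed Online}

Finally, we show that Theorem~\ref{thm:ub} needs the knowledge of the profile.

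\begin{theorem}
If $m(t)$ is revealed only at time $t$, then every deterministic $c$-machine algorithm has $c\ge M$, and every deterministic $\sigma$-speed algorithm has $\sigma=\Omega(\log M/\log\log M)$.
\end{theorem}
\begin{proof}
For the first bound, release jobs $j=1,\dots,M$ at time $0$, with $p_j=2j$ and $d_j=3j+1$. The first slot has one machine. If $c<M$, some job $i$ receives less than one unit in this slot. Give each later slot either $M$ machines or none, such that $[1,d_j)$ contains $2j$ slots with machines for $j\ne i$, and $2i-1$ for $j=i$. This is possible because consecutive deadlines are three slots apart. The algorithm misses $d_i$, whereas an offline schedule that starts with job $i$ meets all deadlines.

For the second bound, let $\sigma$ be an integer. Use the batches and periods from Theorem~\ref{thm:lb} with $n=2\sigma$ and a single round of length $V$. Release one batch of each class at time $0$. Some class $i$ receives work at most $V/2$ in the round. Remove all machines from period $i$. The class receives at most $V/4$ in the earlier periods, so it misses its deadline. An offline schedule processes class $i$ in the round and every other class in its own period. The construction needs only $(8\sigma)^{2\sigma-1}$ machines, which gives the bound.
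\end{proof}

\section{Concluding Remarks}

We have determined, up to a constant factor, how many extra machines and how much extra speed are needed to meet all deadlines online on a known variable profile. Our constants are large, and we have not attempted to bound the running time. For profiles revealed online we prove only lower bounds, and it remains open whether speed $\OO(\log M/\log\log M)$ suffices there. It would also be interesting to know whether $M$ in Theorem~\ref{thm:main} can be replaced by the ratio of the largest to the smallest positive value of the profile.

\end{document}
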